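# Higher Syzygies of Birationally Ruled Surfaces over an Elliptic Curve

Claude

*Autonomous unpublished manuscript*

**Introduction**

1. Background material
2. An example
3. Lifting syzygies to a bundle of rank two
4. Cohomology vanishings on products of curves
5. Conic bundles
6. Syzygies of birationally ruled surfaces
7. Betti numbers of elliptic ruled surfaces
8. Open questions and conjectures

## Introduction

This article concerns the minimal free resolutions of surfaces that are birationally ruled over an elliptic curve, with no restriction on their singular fibers.

Let $L$ be an ample line bundle on a smooth complex projective surface $X$. Regard $R=\bigoplus_m H^0(X,L^{\otimes m})$ as a module over $S=\operatorname{Sym}H^0(X,L)$, and put $K_{p,q}=\operatorname{Tor}^S_p(R,\mathbb C)_{p+q}$. The bundle $L$ has *property $N_p$* if it is normally generated and $K_{i,q}=0$ for $i\le p$ and $q\ge2$.

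Suppose that $\pi:X\to C$ is a morphism onto an elliptic curve with general fiber $\mathbb P^1$. Call $L$ *$p$-exceptional* if $\pi$ has exactly $p+3$ singular fibers $f_1,\dots,f_{p+3}$ and
$$2L\sim 2(-K_X+f_1+\dots+f_{p+3}).$$
A given surface has at most four exceptional line bundles, and a minimal surface has none. Our main result (Theorem 6.1) is the following.

> *Let $L$ be ample and not $p$-exceptional, with $-K_X\cdot L\ge p+3$. Then $L$ has property $N_p$ if and only if every section of $\pi$ has degree at least $p+3$.*

Neither hypothesis can be dropped. For every $p$ there is a $p$-exceptional bundle for which the conclusion is false (Proposition 2.1). The inequality $-K_X\cdot L\ge p+3$ is necessary for $N_p$ whenever $-K_X$ is numerically equivalent to an effective divisor (Corollary 6.2). For all such surfaces we deduce Mukai's conjecture: $K_X+(p+4)B$ has property $N_p$ for ample $B$ (Corollary 6.3).

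On minimal surfaces we also compute the resolution past the point where it stops being linear (Theorem 7.1). Let $X\ne C\times\mathbb P^1$ have invariant $e\le0$. Let $L$ be very ample, of degree $a$ on the fibers, and put $d=-K_X\cdot L$. For $p\le d-3$ (for $p\le d-4$ if $a=2$) we show that
$$\dim K_{p,2}=\sum_{\substack{0\le h<d\\ h\equiv e\ (2)}}\frac{2d}{d-h}\binom{a(d-h)/2}{k}\binom kh,\qquad k=h^0(L)-p-2 .$$

Earlier work on property $N_p$ for these surfaces treats the minimal case. Write $L\equiv aC_0+bf$, with $C_0$ a minimal section and $f$ a fiber. Homma [Ho1], [Ho2] characterized $N_0$, and Gallego and Purnaprajna [GP1] characterized $N_1$. In [GP2, Theorem 6.1] they proved $N_p$, for $p\ge1$, when $a\ge p+1$ and both $L\cdot C_0$ and $-K_X\cdot L$ are at least $2p+2$. They conjectured [GP2, Conjecture 7.3] that the exact conditions are obtained by replacing $p+1$ with $1$ and $2p+2$ with $p+3$.

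Park [P1, Theorem 1.4], building on Butler [Bu], proved this conjecture when $e\ge0$ or $a=1$. For $e=-1$ he proved that $-K_X\cdot L\ge2p+5$ is sufficient, and in [P2] that the conjectured conditions are necessary. The conjecture is the case of Corollary 6.2 in which $\pi$ has no singular fiber.

Theorem 6.1 is also the irregular counterpart of a theorem in [GP3], by which an ample, base-point-free $L$ on a rational surface has property $N_p$ if $-K_X\cdot L\ge p+3$. Unlike [GP2], we work only in characteristic $0$.

The proofs rest on the nonsplit extension $\mathcal B$ of $L$ by $K_X+L$. In Section 3 we identify the dual of $K_{p,2}$ with the space of alternating sections of $\mathcal B^{\boxtimes k}$ that vanish on the diagonals of $X^k$. In Section 4 we restrict these sections to a curve and study them by means of its theta divisor.

Several ingredients are borrowed. The use of general points comes from Green's vanishing theorem [G], and Lemma 1.3 follows Reider's method [R]. Reading syzygies on products of a variety is the point of view of Voisin [V] and of Ein and Lazarsfeld [EL]. Sections 4 and 7 use Mukai's Fourier transform [Mu]. Bundles like those of Section 7 were studied by Tevelev and Torres [TT].

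## 1. Background material

**Convention.** The ground field is $\mathbb C$, the morphism $\pi:X\to C$ is as above, and $L$ is ample. Line bundles on $X$ are written additively, $\pi^*$ is often omitted, and $K=K_X$. An *effective class* is one that is numerically equivalent to an effective divisor, possibly zero. We put
$$a=L\cdot f,\qquad d=-K\cdot L,\qquad g=\tfrac12L\cdot(K+L),\qquad \delta=\min\{L\cdot\Gamma:\Gamma\text{ a section of }\pi\}.$$
Thus $L^2=2g+d$, $\chi(L)=g+d$ and $h^0(K+L)=g$. A smooth curve numerically equivalent to $L$ has genus $g+1$.

We use the theory of vector bundles on $C$ freely [A]. Every bundle is a direct sum of semistable ones, and tensor products of semistable bundles are semistable. A semistable bundle $\mathcal U$ of slope $\mu>1$ is globally generated, and the kernel $M_{\mathcal U}$ of its evaluation map is semistable of slope $-\mu/(\mu-1)$. We write $\mu^+$ and $\mu^-$ for the largest and smallest Harder–Narasimhan slopes.

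Present $X$ as an iterated blow-up of a minimal surface $X_0$, with total exceptional divisors $E_1,\dots,E_s$, and write $L=L_0-\sum m_iE_i$. Ampleness gives $1\le m_i\le a-1$, so $X$ is minimal if $a=1$. We have $K^2=-s$. From $L_0^2=-aK_{X_0}\cdot L_0$ we get $L^2=ad+\sum m_i(a-m_i)$. Hence
$$2g\ge(a-1)d,\qquad (K+L)^2\ge(a-2)d. \tag{1.1}$$
If $a\ge2$, then $K+L$ is nef by the cone theorem.

**Lemma 1.2.** *(a) If $D$ is an irreducible curve with $D\cdot f\ge2$, then $K+D$ is an effective class.*

*(b) Assume $2\delta>d$. If $\beta\in\operatorname{Pic}^0C$ and $H^0(-K+\beta)\ne0$, then $2\beta=0$. Consequently $\mu^+(\pi_*(-K))\le0$, and the part of slope $0$ of $\pi_*(-K)$ is an iterated extension of $2$-torsion line bundles.*

*Proof.* (a) If $p_a(D)\ge2$, use Riemann–Roch. Otherwise $D$ is an elliptic curve, étale over $C$, so some $\alpha\ne0$ in $\operatorname{Pic}^0C$ is trivial on $D$. Since $H^1(K+\alpha)=0$, the section of $K_D+\alpha$ lifts to $K+D+\alpha$.

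(b) Let $D\in|-K+\beta|$. As $L\cdot D<2\delta$, the divisor $D$ does not contain a sum of two sections. So it contains an irreducible $D_0$ with $D_0\cdot f=2$. By (a), both $D-D_0$ and its negative are effective classes, whence $D=D_0$. Then $D$ is an elliptic curve, and $\beta|_D=K_D$ is trivial. Taking norms gives $2\beta=0$. ∎

**Lemma 1.3.** *Let $a\ge2$, and let $Z$ be a curvilinear subscheme of length $n$, where $0\le n<\min(d,\delta)$. Assume that $n\le2$, or that $Z$ lies on a smooth irreducible curve $H\equiv L$. Then $H^1(I_Z\otimes L)=0$. In particular $H^1(L)=0$ if $d\ge1$, and $L$ is very ample if $d,\delta\ge3$.*

*Proof.* Suppose not, and replace $Z$ by a minimal subscheme with $H^1(I_Z\otimes L)\ne0$. Put $P=L-K$. There is a nonsplit locally free extension
$$0\to\mathcal O\to\mathcal V\to I_Z(P)\to0.$$
By (1.1), $P^2=(K+L)^2+4d>4n$. Bogomolov's theorem gives a subsheaf $\mathcal O(P-D)\subset\mathcal V$ with
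$$(P-2D)\cdot L>0,\qquad n\ge D\cdot(P-D)=L\cdot D+2\chi(\mathcal O_D).$$
Since $P\cdot L>0$, we have $(P-D)\cdot L>0$, so this subsheaf does not lie in $\mathcal O$. Hence we may take $D$ effective and containing $Z$. Also $D\ne0$, because the extension does not split.

Suppose that $G=K+D$ is an effective class. The first inequality says that $G\cdot L<g$. If $G^2>0$, the Hodge index theorem, applied to the components of $L$ and $K+L$ orthogonal to $G$, gives
$$2g\,G^2=G^2\,\big(L\cdot(K+L)\big)\le2\,(G\cdot L)\,\big(G\cdot(K+L)\big).$$
So $G^2\le G\cdot(K+L)$, and this is also true if $G^2\le0$. Then $n\ge D\cdot(P-D)=d+G\cdot(K+L)-G^2\ge d$, which is false.

Therefore $K+D$ is not an effective class. It follows that $\chi(\mathcal O_D)=-\chi(K+D)\ge0$, so $L\cdot D\le n<\delta$ and $D$ contains no section. By Lemma 1.2(a), $D$ is supported in fibers. Then $H^1(\mathcal O_D)=0$, so $n\ge L\cdot D+2\ge3$. But now $Z\subset H\cap D$, which gives $n\le L\cdot D$, a contradiction. ∎

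**(1.4)** Let $L$ be very ample with $d\ge1$. Then $H^1(mL)=0$ for $m\ge1$. This is Lemma 1.3 if $a\ge2$, and it follows from the ampleness of $\pi_*L$ if $a=1$. Put $V=H^0(L)$ and $M=\ker(V\otimes\mathcal O\to L)$. The sequences
$$0\to\wedge^iM\to\wedge^iV\otimes\mathcal O\to\wedge^{i-1}M\otimes L\to0 \tag{1.4.1}$$
give, as usual, $K_{p,q}=H^1(\wedge^{p+1}M\otimes L^{\otimes q-1})$ for $q\ge2$. For $q\ge3$ this group embeds in $H^2(\wedge^{p+2}M\otimes L^{\otimes q-2})$, a quotient of $\wedge^{p+3}V\otimes H^2(L^{\otimes q-3})=0$. So *$L$ has property $N_p$ if and only if $K_{i,2}=0$ for $i\le p$.*

Let $\eta$ generate $H^1(K)\cong\mathbb C$. It defines an extension
$$0\to K+L\to\mathcal B\to L\to0 .$$
Let $J_k\subset\wedge^kV$ consist of the elements whose image in $H^0(\wedge^{k-1}M\otimes L)$ lifts to $H^0(\wedge^{k-1}M\otimes\mathcal B)$. Equivalently, this image has zero cup product with $\eta$.

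From now on $p$ and $k\ge1$ are related by
$$k=g+d-p-2 .$$
Serre duality gives $K_{p,2}^*=H^1(\wedge^kM\otimes K)$. Twisting (1.4.1) by $K$, we obtain
$$0\to H^0\big(\wedge^{k-1}M\otimes(K+L)\big)\to K_{p,2}^*\to J_k\to0. \tag{1.4.2}$$

**Observation 1.5.** *If $D$ is effective and $H^1(K+D)=0$, then $\wedge^kH^0(L-D)\subset J_k$.*

Indeed, the inclusion $L-D\to L$ then lifts to $\mathcal B$.

## 2. An example

We first show that the exceptional line bundles have to be excluded.

**Proposition 2.1.** *For every $p\ge0$ there is a pair $(X,L)$ with $L$ very ample and $\delta\ge d=p+3$ such that $K_{p,2}\ne0$.*

For $p=0$ these are conic bundles of degree $9$ in $\mathbb P^5$. This numerical type occurs in the list of surfaces that are not projectively normal given by Besana and Di Rocco [BD, Theorem 1.1]. By Theorem 6.1, only special members of the numerical class fail to be projectively normal.

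*Proof.* Put $d=p+3$. The ruled surface with $e=-1$ contains an elliptic curve $E\equiv-K$ [GP2, Proposition 4.4], which is an étale double cover $\tau:E\to C$. Let $X$ be the blow-up at $d$ points of $E$ in distinct fibers, and keep the name $E$ for the strict transform. Then $E\equiv-K$ and $E^2=-d$.

Let $L=E+\pi^*N_1$, where $\deg N_1=d$. Then $L$ is ample by Nakai's criterion, $-K\cdot L=d$ and $\delta\ge d$. So $L$ is very ample by Lemma 1.3.

The bundle $F=\pi_*L$ is an extension of the semistable bundle $F_2=\tau_*(L|_E)$ by $N_1$. We have $\det F_2=\det\tau_*\mathcal O_E(E)\otimes N_1^{2}$, so we can and do choose $N_1$ with
$$\det F_2\cong N_1 .$$
The surface $X$ is a family of conics in $\mathbb P(F)$. The equation $q$ of $E$ in $\mathbb P(F_2)$ is nondegenerate on every fiber. Completing the square therefore gives a splitting $F=F_2\oplus N_1$ in which $X$ has local equation $q+cz^2$, where $z$ generates $N_1$. Write $V=V_2\oplus V_1$ accordingly. Give weight $1$ to $N_1$ and $V_1$, and weight $0$ to $F_2$ and $V_2$.

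Let $\partial:\wedge^{p+1}V\otimes F\to\wedge^pV\otimes S^2F$ be the Koszul differential. The sheaf $\mathcal P=\pi_*(\wedge^{p+1}M\otimes L)$ consists of the $\gamma$ for which $\partial\gamma$ is divisible by $q+cz^2$, and $H^1(\mathcal P)\subset K_{p,2}$. Let $\mathcal P_1$ be the sheaf of those $\gamma$ of weight $1$ for which $\partial\gamma$ is divisible by $q$. Taking the component of weight $1$ gives a map $\mathcal P\to\mathcal P_1$.

This map is onto at the generic point of $C$. To see this, take $z$ to be the value of some $\tilde z\in V_1$, and let $\gamma\in\mathcal P_1$ with $\partial\gamma=\mu\otimes q$. Then $\mu$ has weight $1$ and $\partial\mu=0$. So $\gamma+c\,\tilde z\wedge\mu\otimes z$ lies in $\mathcal P$ and maps to $\gamma$. It is therefore enough to prove that $H^1(\mathcal P_1)\ne0$.

Let $M_E$ be the kernel of $V_2\otimes\mathcal O_E\to L|_E$. There is an exact sequence
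$$0\to\tau_*(\wedge^pM_E\otimes L|_E)\otimes M_{N_1}\to\mathcal P_1\to\wedge^{p+1}V_2\otimes N_1\to0 .$$
It is exact on global sections, as one sees from the Koszul boundaries of $\wedge^{p+1}V_2\otimes V_1$. Since $M_E$ has rank $p+2$, the term on the left is $\tau_*\mathcal Hom(\wedge^2M_E,\tau^*M_{N_1})$. Both $\wedge^2M_E$ and $\tau^*M_{N_1}$ have slope $-2d/(d-1)$, so this term has degree $0$.

It also has a nonzero section. The map $\wedge^2V_2\to H^0(\det F_2)=V_1$ sends two sections vanishing at $x\in E$ to a section vanishing at $\tau(x)$. It is not zero on $\wedge^2M_{E,x}$, because a line subbundle of $F_2$ has at most $d/2<d-1$ independent sections. So the term on the left has $H^1\ne0$, and so does $\mathcal P_1$. ∎

## 3. Lifting syzygies to a bundle of rank two

In this section $L$ is very ample and $0\le p\le d-3$, so that $k>g$. Put $A=H^0(K+L)$ and $U=H^0(\mathcal B)$. Kodaira vanishing gives an exact sequence $0\to A\to U\to V\to0$.

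We view $\wedge^kU$ as the space of alternating sections of $\mathcal B^{\boxtimes k}$ on $X^k$. Let $W_k\subset\wedge^kU$ consist of those that vanish on all the diagonals $x_i=x_j$.

**Proposition 3.1.** *We have $K_{p,2}^*\cong J_k$, and the projection $\wedge^kU\to\wedge^kV$ embeds $W_k$ in $J_k$. Unless $a=2$ and $k=g+1$, this embedding is an isomorphism.*

The proof needs a general position statement. For $x\in X^m$, let $A(x)\subset A$ be the space of sections vanishing at $x_1,\dots,x_m$.

**Lemma 3.2.** *Let $j\ge1$ and $m=k-j\ge0$. Then $\dim A(x)<j$ for general $x\in X^m$. If $j\ge2$, and we are not in the case $a=2$, $k=g+1$, this inequality holds outside a subset of codimension $2$.*

*Proof.* For general $x$ we have $\dim A(x)=\max(g-m,0)<j$.

Now let $x$ be a general point of a prime divisor in $X^m$. Some $m-1$ of its coordinates form a general point of $X^{m-1}$, and the remaining one moves in a curve. Thus $\dim A(x)\le\max(g-m+1,0)$, which settles the case $k\ge g+2$. If $a=1$, then $A=0$.

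There remains the case $a\ge3$ and $k=g+1$, where $m\le g-1$. We must show that the members of $|K+L|$ through $m-1$ general points have no common curve. Here $L^2\ge9$. By Reider's theorem [R], a base point of $|K+L|$ would lie on a line of self-intersection $0$, and this forces $a=1$. So $|K+L|$ is base-point-free. It is big by (1.1), so it has an integral member.

An integral member is the only member through $g-1$ general points of itself. By openness, the member through $g-1$ general points of $X$ is integral. So the system through $m-1\le g-2$ general points has positive dimension and an integral member. Hence it has no fixed curve. ∎

**(3.3)** *Proof of Proposition 3.1.* Split $U=A\oplus V$. Near $x\in X$ choose a frame $v,u$ of $\mathcal B^*$ in which $v$ factors through $L$. Evaluation at $x$ gives functionals $v_x$ and $u_x=\phi_x+\psi_x$ on $U$. Here $v_x,\psi_x\in V^*$, and $\phi_x\in A^*$ is evaluation of sections of $K+L$. We use the same letters for the contraction operators on $\wedge U$, which anticommute.

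An element $w$ lies in $W_k$ if and only if $v_xu_xw=0$ for all $x$. Writing $w=\sum w_j$ with $w_j\in\wedge^jA\otimes\wedge^{k-j}V$, this becomes the system
$$v_x(\phi_xw_j+\psi_xw_{j-1})=0\quad\text{for all }x\in X,\qquad j\ge1. \tag{$*_j$}$$

A lifting of the image of $w_0$ to a section of $\wedge^{k-1}V\otimes\mathcal B$ is the same thing as a choice of $w_1$. The value of this section at $x$ has coordinates $v_xw_0$ and $\phi_xw_1+\psi_xw_0$. It lies in $\wedge^{k-1}M\otimes\mathcal B$ exactly when $v_x$ kills both. Thus $w_0\in J_k$ if and only if $(*_1)$ has a solution $w_1$.

Fix $j$, put $m=k-j$, and let $x\in X^m$. Write $v_i,\phi_i,\psi_i$ for the operators at $x_i$, and $\mathbf v=v_1\cdots v_m$. The function $y(x)=\mathbf vw_j$ identifies $w_j$ with an alternating section of $\wedge^jA\otimes L^{\boxtimes m}$. In these terms $(*_j)$ reads
$$\phi_i\,y=\beta_i\quad(1\le i\le m),\qquad\text{where }\beta_i=-\psi_i\mathbf vw_{j-1}. \tag{3.3.1}$$

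*Uniqueness.* If $w_{j-1}=0$, then $y(x)\in\wedge^jA(x)$, which is zero for general $x$ by Lemma 3.2. So $w_j=0$. For $j=1$ this says that the first term of (1.4.2) vanishes. For all $j$ together it says that $W_k\to J_k$ is injective.

*Existence.* Let $j\ge2$, and suppose that $w_0,\dots,w_{j-1}$ have been found. If $m=0$ there is nothing to solve. Otherwise $(*_{j-1})$ gives
$$\phi_l\beta_i=-\psi_i\psi_l\mathbf vw_{j-2},$$
which is skew in $i$ and $l$. Hence $(\beta_i)$ is a cycle in the complex
$$\wedge^jA\to\wedge^{j-1}A\otimes\mathbb C^m\to\wedge^{j-2}A\otimes S^2\mathbb C^m$$
attached to $\phi=(\phi_1,\dots,\phi_m):A\to\mathbb C^m$. Decomposing $\phi$ as the sum of an isomorphism and a zero map shows that the cohomology in the first two places is $\wedge^j\ker\phi$ and $\wedge^{j-1}\ker\phi\otimes\operatorname{coker}\phi$.

For general $x$ the map $\phi$ has maximal rank, so both groups vanish. Thus (3.3.1) has a unique rational solution $y$, and by uniqueness $y$ is alternating. Wherever $\dim A(x)<j$, the first map of the complex is an inclusion of vector bundles, so $y$ is regular there. By Lemma 3.2, $y$ is regular in codimension $1$, hence everywhere. It defines the required $w_j$. ∎

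## 4. Cohomology vanishings on products of curves

The goal of this section is the following vanishing.

**Proposition 4.1.** *Let $a\ge2$ and $d,\delta\ge p+3$. If $k\ge g+2$, then $W_k=0$. If $k=g+1$, then $W_k=0$ under the following condition, which holds whenever $a\ge3$:*

*(4.1.1) $g\ge d$, and there are $\alpha\ne0$ in $\operatorname{Pic}^0C$ and a smooth $H\in|L+\alpha|$ with $H^0\big((-K-\alpha)|_H\big)=0$.*

We deduce it from a lemma on curves. The symbol $\Delta$ denotes the sum of all the diagonals in a power of a curve.

**Lemma 4.2.** *Let $\mathcal F$ be a bundle of rank $2$ on a smooth curve $Y$ of genus $\gamma\ge1$. Suppose that $\operatorname{Hom}(\ell,\mathcal F)=0$ for every line bundle $\ell$ of degree $k+\gamma-1$.*

*(a) If $k>\gamma$, then $H^0(Y^k,\mathcal F^{\boxtimes k}(-\Delta))=0$.*

*(b) If $k=\gamma$ and $i=5\gamma-4-\deg\mathcal F\ge1$, then the space of alternating sections of $\mathcal F^{\boxtimes k}(-\Delta)$ embeds in $H^0\big(Y^i,(\mathcal F\otimes K_Y^{-1})^{\boxtimes i}(\Delta)\big)$.*

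*Proof.* Let $P=\operatorname{Pic}^{k+\gamma-1}Y$, let $\mathcal L$ be a Poincaré bundle on $Y\times P$, and let $\operatorname{pr}$ be the projection to $P$. Write $\lambda=\det R\operatorname{pr}_*$.

Let $\mathcal N$ be a twist of $\mathcal L$ by a line bundle from $Y$, and suppose that it has relative degree $m+\gamma-1$. Subtracting $x_1+\dots+x_m$ from the members of $\mathcal N$ gives an isomorphism $Y^m\times P\cong Y^m\times\operatorname{Pic}^{\gamma-1}Y$ over $Y^m$. Let $\Theta_m$ be the pullback of the theta divisor. The description of the theta divisor by the determinant of cohomology gives
$$\mathcal O(\Theta_m)\cong\mathcal N^{\boxtimes m}(-\Delta)\otimes\lambda(\mathcal N)^{-1}. \tag{4.2.1}$$
The derived direct images on $Y^m$ of $\mathcal O(\Theta_m)$ and $\mathcal O(-\Theta_m)$ are $\mathcal O$ and $\mathcal O[-\gamma]$.

Take $m=k$ and $\mathcal N=\mathcal L$. Then
$$\mathcal F^{\boxtimes k}(-\Delta)\otimes\mathcal O(-\Theta_k)\cong(\mathcal F\otimes\mathcal L^{-1})^{\boxtimes k}\otimes\lambda(\mathcal L).$$
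By hypothesis $R\operatorname{pr}_*(\mathcal F\otimes\mathcal L^{-1})=\mathcal A[-1]$ for a vector bundle $\mathcal A$. Computing $H^\gamma$ through the two projections, we find
$$H^0(Y^k,\mathcal F^{\boxtimes k}(-\Delta))\cong H^{\gamma-k}\big(P,\mathcal A^{\otimes k}\otimes\lambda(\mathcal L)\big).$$
This proves (a).

Let $k=\gamma$. The isomorphism (4.2.1) is given by $\det(s_r(x_t))$ for a local basis $s_1,\dots,s_k$ of $\operatorname{pr}_*\mathcal L$. So it twists the action of the symmetric group by the sign. The Künneth isomorphism does the same, because $\mathcal A$ sits in degree $1$. Hence alternating sections correspond to sections of $\wedge^k\mathcal A\otimes\lambda(\mathcal L)$.

By Riemann–Roch $\mathcal A$ has rank $k+i$, and by duality $\mathcal A^*=R\operatorname{pr}_*(\mathcal F^*\otimes K_Y\otimes\mathcal L)$. Let $T=\det\mathcal F\otimes K_Y^{-2}$, which has degree $\gamma-i$. The bundles $\mathcal F^*\otimes K_Y$ and $\mathcal O\oplus T^{-1}$ have the same rank and determinant, hence the same class in the Grothendieck group of $Y$. So $\det\mathcal A^*\cong\lambda(\mathcal L)\otimes\lambda(\mathcal L\otimes T^{-1})$, and
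$$\wedge^k\mathcal A\otimes\lambda(\mathcal L)\cong\wedge^i\mathcal A^*\otimes\lambda(\mathcal L\otimes T^{-1})^{-1}.$$
The sections of this bundle embed in the sections on $Y^i\times P$ of
$$(\mathcal F^*\otimes K_Y\otimes\mathcal L)^{\boxtimes i}\otimes\lambda(\mathcal L\otimes T^{-1})^{-1}\cong(\mathcal F\otimes K_Y^{-1})^{\boxtimes i}(\Delta)\otimes\mathcal O(\Theta_i).$$
Here we used (4.2.1) with $m=i$ and $\mathcal N=\mathcal L\otimes T^{-1}$. Pushing forward to $Y^i$ proves (b). ∎

**(4.3)** *Proof of Proposition 4.1.* Take $\alpha\ne0$ in $\operatorname{Pic}^0C$ and a smooth $H\in|L+\alpha|$, which exists by Lemma 1.3. If $k=g+1$, take them as in (4.1.1). The genus of $H$ is $\gamma=g+1$, and $\mathcal F=\mathcal B|_H$ has degree $4g+d$. Since $H^0(\mathcal B(-H))=0$, the space $W_k$ embeds in the space of alternating sections of $\mathcal F^{\boxtimes k}(-\Delta)$.

We check the hypothesis of Lemma 4.2. Let $\ell\to\mathcal F$ be nonzero, with $\deg\ell=k+g=L^2-p-2$. This degree exceeds $2g=(K+L)\cdot H$. So $\ell=L|_H(-Z)$ for an effective $Z$ of degree $p+2$, and $\eta|_H$ dies in $H^1(K|_H(Z))$.

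Under Serre duality, $\eta|_H$ is the connecting map $H^0(\mathcal O_H(H))\to H^1(\mathcal O_X)\cong\mathbb C$. So this map vanishes on $H^0(\mathcal O_H(H)(-Z))$. The sequence
$$0\to\mathcal O_X\to I_Z(H)\to\mathcal O_H(H)(-Z)\to0$$
then shows that $H^1(I_Z(H))\ne0$. This contradicts Lemma 1.3 for $L+\alpha$.

The case $k\ge g+2$ now follows from Lemma 4.2(a).

If $k=g+1$, then $i=g+1-d\ge1$. The bundle $\mathcal F\otimes K_H^{-1}$ is an extension of $(-K-\alpha)|_H$ by $-\alpha|_H$. These line bundles have degrees $d$ and $0$. Neither has a section, the second because $\operatorname{Pic}^0X\to\operatorname{Pic}^0H$ is injective. Since $d+i-1=\gamma-1$, they still have none after adding $i-1$ general points. So every section of $(\mathcal F\otimes K_H^{-1})^{\boxtimes i}(\Delta)$ vanishes on the general slice $H\times\{(x_2,\dots,x_i)\}$. By Lemma 4.2(b), $W_k=0$.

Finally we verify (4.1.1) when $a\ge3$ and $k=g+1$. Then $\delta\ge d$, and $g\ge d$ by (1.1). Choose $\alpha$ with $2\alpha\ne0$. Lemma 1.2(b) gives $H^0(-K-\alpha)=0$. Also $H^1(-K-\alpha-H)=0$, because $K+L$ is nef and big. ∎

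## 5. Conic bundles

Sections 3 and 4 leave one case open, namely $a=2$ and $k=g+1$. This is where the exceptional bundles occur.

**Proposition 5.1.** *Suppose that $a=2$, that $\delta\ge d=p+3$, and that $L$ is not $p$-exceptional. Then (a) $W_{g+1}\cong J_{g+1}$, and (b) condition (4.1.1) holds.*

**(5.2)** We first describe the surface. It is the blow-up of a minimal surface at one point in each of $s=2g-d$ fibers, lying over a divisor $\Sigma\subset C$. We have $K+L=\pi^*N$ with $\deg N=g$, so a section $\Gamma$ has degree $g+\Gamma^2$.

If $s=0$, some section has $\Gamma^2\le1$. Then $2g=d\le g+1$, contrary to $d\ge3$. So $s\ge1$, and some section has $\Gamma^2\le0$; when $e=-1$, take a minimal section through a blown-up point. Hence $g\ge d$.

Put $F_0=\pi_*(-K)$ and $F=\pi_*L=N\otimes F_0$. Then $\det F_0=\mathcal O(-\Sigma)$ and $\deg F=g+d$. The line bundle
$$\nu=\det F\otimes N^{-2}=N(-\Sigma)$$
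has degree $d-g\le0$. It is not $2$-torsion, since $L$ is not $p$-exceptional.

By Lemma 1.2(b), $\mu^+(F)\le g$. As $L$ embeds the fibers as plane conics, $F$ is globally generated. Also $H^1(F)=0$. So every quotient line bundle of $F$ has degree at least $2$.

**(5.3)** *Proof of Proposition 5.1(a).* We return to the existence step in (3.3), with $j\ge2$ and $m=g+1-j\le g-1$. We must show that $y$ is regular. Put $z_i=\pi(x_i)$. Divisors of degree $m$ impose independent conditions on $A=H^0(N)$, so $y$ is regular where the $z_i$ are distinct. By symmetry it suffices to look at a general point of the irreducible divisor $z_1=z_2$.

Trivialize $K+L$ by a local frame of $N$, and let $t=z_1-z_2$ in a local coordinate. Then $\phi_1-\phi_2=t\dot\phi$, where $\phi_1,\dot\phi,\phi_3,\dots,\phi_m$ are independent. In (3.3.1) we may replace the second equation by
$$\dot\phi\,y=(\beta_1-\beta_2)/t .$$
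It follows that $ty$ is regular, and that $y$ is regular if $\theta=(\beta_1-\beta_2)|_{t=0}$ vanishes. Moreover $\theta=\dot\phi(ty)|_{t=0}$ is killed by $\phi_1,\dot\phi,\phi_3,\dots,\phi_m$. Writing $z=z_1=z_2$, we conclude that $\theta$ lies in the line $\wedge^{j-1}\mathcal K$, where
$$\mathcal K=H^0\big(N(-2z-z_3-\dots-z_m)\big),\qquad\dim\mathcal K=j-1 .$$

On $t=0$ the functionals $v_1$ and $v_2$ factor through the three-dimensional fiber $F_z$. So does $\psi_1-\psi_2=u_1-u_2$, since it is a functional on $(\pi_*\mathcal B)_z$ that kills $N_z$. Hence $\theta$ is a scalar function times
$$\theta'=\varepsilon_z\,v_3\cdots v_m\,w_{j-1},$$
where $\varepsilon_z$ generates $\wedge^3F_z^*$. If the scalar is identically zero, we are done. Otherwise $\theta'$ is a section of $\det\mathcal K\otimes(\det F\boxtimes F^{\boxtimes m-2})$ on the part of $C^{m-1}$ where $z,z_3,\dots,z_m$ are distinct.

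This open set is covered by the complete curves $z_i=z+c_i$, with $c_3,\dots,c_m$ fixed, distinct and nonzero. Let $t_i$ be translation by $c_i$. On such a curve $\det\mathcal K=N^{-2}\otimes\bigotimes t_i^*N^{-1}$. So $\theta'$ restricts to a section of
$$\nu\otimes t_3^*F_0\otimes\dots\otimes t_m^*F_0 .$$
By Lemma 1.2(b) this bundle has $\mu^+\le\deg\nu\le0$. Its part of slope $0$, if any, is an iterated extension of twists of $\nu$ by $2$-torsion bundles, and none of these is trivial. So it has no sections, and $\theta'=0$. ∎

**(5.4)** *Proof of Proposition 5.1(b).* We already know that $g\ge d$. Fix $\alpha$ with $2\alpha\ne0$. Let $\sigma\in H^0(F\otimes\alpha)$ be general, with smooth zero curve $H\subset X$. Then $\pi_*(L|_H)=F/\sigma\alpha^{-1}$ has rank $2$ and determinant $\det F\otimes\alpha$.

A nonzero section of $(-K-\alpha)|_H$ is a nonzero map $N\otimes\alpha\to F/\sigma\alpha^{-1}$. Equivalently, it is a nonzero map from $F/\sigma\alpha^{-1}$ to $\ell_0=N\otimes\nu$, which has degree $d$. If one exists, $\sigma$ is killed by a quotient line bundle $F\to\ell$ of some degree $m$, where $2\le m<d$ or $\ell=\ell_0$. We rule this out by showing that each such quotient imposes $m$ conditions on $\sigma$, and that the quotients move in families of dimension less than $m$.

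*The number of conditions.* If $H^0(F\otimes\alpha)\to H^0(\ell\otimes\alpha)$ is not onto, then $\ker(F\to\ell)$ has a nonzero map to $\alpha^{-1}$. The kernel of that map is a line subbundle of $F$ of degree at least $g+d-m\ge g$. As $\mu^+(F)\le g$, equality holds throughout. So $\ell=\ell_0$ and the subbundle is $N\otimes\alpha$. This contradicts Lemma 1.2(b).

*Quotients with $m<d$.* The equation of $X$ in $\mathbb P(F)$ spans the line bundle $Q=\ker(S^2F\to\pi_*(2L))$, of degree $4(g+d)-(4g+3d)=d$. It defines a homogeneous quadratic map
$$\operatorname{Hom}(F,\ell)\to\operatorname{Hom}(Q,\ell^2).$$
A nontrivial zero of this map would give a section of $\pi$ of degree at most $m<\delta$. Hence
$$\dim\operatorname{Hom}(F,\ell)\le\dim\operatorname{Hom}(Q,\ell^2)\le\max(2m-d,1)<m.$$
Varying $\ell$ adds one parameter, and passing to quotients up to scalar removes one. So the family has dimension less than $m$.

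*Quotients onto $\ell_0$.* Put $F'=F\otimes\ell_0^{-1}=F_0\otimes\nu^{-1}$. By Riemann–Roch, $\dim\operatorname{Hom}(F,\ell_0)=2d-g+h^0(F')$. So it suffices to show that $h^0(F')\le g-d$.

If $g=d$, this follows from Lemma 1.2(b). If $g>d$, let $F''$ be the sum of the summands of $F'$ of nonnegative slope, so that $h^0(F')=h^0(F'')$.

- If $F''$ has rank $1$, its degree is at most $g-d$, and so is $h^0(F'')$.
- If it has rank $2$, its degree is at most $g-d-2$, by the last sentence of (5.2).
- If it has rank $3$, its degree is $g-2d\le g-d-3$.

In the last two cases we conclude from $h^0(F'')\le\deg F''+\operatorname{rk}F''$. ∎

## 6. Syzygies of birationally ruled surfaces

We can now assemble the main theorem.

**Theorem 6.1.** *Let $\pi:X\to C$ be a morphism from a smooth complex projective surface onto an elliptic curve, with general fiber $\mathbb P^1$. Let $p\ge0$. Let $L$ be an ample line bundle that is not $p$-exceptional and satisfies $-K\cdot L\ge p+3$. Then $L$ has property $N_p$ if and only if $L\cdot\Gamma\ge p+3$ for every section $\Gamma$ of $\pi$.*

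*Proof.* Suppose that $N_p$ holds, so that $L$ is very ample. Let $\Gamma$ be a section of degree $n\le p+2$. Then $n\ge3$, $H^1(K+\Gamma)=0$ and $h^0(L-\Gamma)\ge g+d-n\ge1$. Observation 1.5 and (1.4.2) give $K_{n-2,2}\ne0$, a contradiction.

Conversely, let $\delta\ge p+3$. If $a=1$, then $X$ is minimal and the assertion is contained in [P1, Theorem 1.4]. Let $a\ge2$. Then $L$ is very ample by Lemma 1.3. For $0\le i\le p$ put $k=g+d-i-2$. Thus $k\ge g+1$, with equality only if $i=p=d-3$. Propositions 3.1 and 5.1(a) give $K_{i,2}^*\cong W_k$. Propositions 4.1 and 5.1(b) give $W_k=0$. By (1.4), $L$ has property $N_p$. ∎

**Corollary 6.2.** *Suppose that $-K$ is numerically equivalent to an effective divisor. Let $L$ be ample and not $p$-exceptional. Then $L$ has property $N_p$ if and only if $-K\cdot L\ge p+3$ and every section has degree at least $p+3$.*

*Proof.* We need only show that $N_p$ implies $d\ge p+3$. If $a=1$, then $d=2\delta+e\ge\delta\ge p+3$ by [P1, Theorem 1.4].

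Let $a\ge2$, and take $D\in|-K+\beta|$ with $\beta\in\operatorname{Pic}^0C$. As $L$ is very ample and $D$ has a nonrational component, $d\ge3$. So $g\ge1$ by (1.1).

If $\beta\ne0$, then $H^1(K+D)=0$ and $h^0(L-D)=g$, so $J_g\ne0$ by Observation 1.5. If $\beta=0$, the Koszul differential carries a generator of $\wedge^gH^0(L-D)$ to a nonzero section of $\wedge^{g-1}M\otimes(K+L)$. In both cases $K_{d-2,2}\ne0$ by (1.4.2). Hence $d-2>p$. ∎

(6.2.1) Corollary 6.2 applies to every ample $L\equiv aC_0+bf$ on a minimal surface, where $\delta=b-ae$ and $d=2b-ae$. The conditions become $b-ae\ge p+3$ if $e\ge0$, and $a+b\ge p+3$, $a+2b\ge p+3$ if $e=-1$. This is Conjecture 7.3 of [GP2].

The next corollary extends [GP2, Corollary 6.2] to nonminimal surfaces. For $e=-1$, that result required $2p+3$ ample summands.

**Corollary 6.3.** *Let $B_1,\dots,B_m$ be ample line bundles on $X$ with $K\cdot B_i<0$; this inequality is automatic if $-K$ is an effective class. If $m\ge p+4$, then $L=K+B_1+\dots+B_m$ has property $N_p$.*

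*Proof.* The bundle $L$ is ample by the cone theorem. We have $d\ge m-K^2\ge p+4$. So $L$ is not $p$-exceptional, since such bundles have $d=p+3$.

Let $\Gamma$ be a section and $h=\Gamma^2=-K\cdot\Gamma$. If $h\le0$, then $L\cdot\Gamma\ge m$. Suppose $h\ge1$. Contracting the fiber components that miss $\Gamma$ shows that $K+2\Gamma-hf$ is an effective class. Hence $2B_i\cdot\Gamma\ge h+1$, and $L\cdot\Gamma\ge m(h+1)/2-h\ge m-1$. Now apply Theorem 6.1. ∎

## 7. Betti numbers of elliptic ruled surfaces

Proposition 3.1 does not assume that $\delta\ge p+3$, so it can also be used to count nonlinear syzygies. In this section $X=\mathbb P(\mathcal E)$, with $\mathcal E$ normalized and semistable of degree $-e\in\{0,1\}$.

**Theorem 7.1.** *Let $X\not\cong C\times\mathbb P^1$ be an elliptic ruled surface with $e\le0$. Let $L\equiv aC_0+bf$ be very ample, and put $d=2b-ae$. Let $0\le p\le d-3$, and assume $p\le d-4$ if $a=2$. Put $k=(a+1)d/2-p-2$. Then*
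$$\dim K_{p,2}=\sum_{\substack{0\le h<d\\ h\equiv e\ (2)}}\frac{2d}{d-h}\binom{a(d-h)/2}{k}\binom kh .$$

(7.1.1) The numbers $\dim K_{p+1,1}$ in this range then follow from the Hilbert function of $R$. So the theorem determines all the Betti numbers in these steps of the resolution. For example, if $e=-1$ and $b\ge2$, the first nonlinear syzygies occur at $p=a+b-2$, and there are exactly $L^2$ of them.

By Proposition 3.1 we have to compute $\dim W_k$. If $k=1$, then $a=1$ and both sides equal $d$. We assume $k\ge2$ from now on. Since $g=(a-1)d/2$, our hypotheses then imply $k>a$.

The relative Euler sequence shows that $\mathcal B=\pi^*\mathcal E\otimes(L-C_0)$. The bundle $G=\pi_*(L-C_0)$ is semistable of rank $a$ and slope $(d+e)/2$. So $\mathcal U=\pi_*\mathcal B=\mathcal E\otimes G$ is semistable of slope $\mu=d/2$.

Let $\sigma:C^k\to C^{(k)}$ be the map to the symmetric product. Let $\mathcal S$ be the invariant part of $\sigma_*\mathcal E^{\boxtimes k}$, and $\mathcal T$ the alternating part of $\sigma_*G^{\boxtimes k}$. Both are vector bundles.

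**Lemma 7.2.** $W_k\cong H^0(C^{(k)},\mathcal S\otimes\mathcal T)$.

*Proof.* Consider the sheaf on $C^{(k)}$ of alternating sections of $\mathcal U^{\boxtimes k}$ whose restriction to $z_1=z_2$ is symmetric in the first two factors $\mathcal E$. It is reflexive, and $\mathcal S\otimes\mathcal T$ maps to it, isomorphically off the diagonal.

At a general point of the diagonal put $t=z_1-z_2$ and omit the other factors. Then $\mathcal S=S^2\mathcal E\oplus t\wedge^2\mathcal E$ and $\mathcal T=\wedge^2G\oplus tS^2G$. Their product consists of exactly those alternating sections whose component in $\wedge^2\mathcal E\otimes S^2G$ vanishes at $t=0$. So the map is an isomorphism in codimension $1$, and hence everywhere.

A global section of this sheaf lies in $W_k$, because on a diagonal of $X^k$ it is both symmetric and skew in the two factors $\mathcal E$.

Conversely, let $w\in W_k$, and let $w^{(r)}$ be its restriction to $z_1=\dots=z_r$. This is a section of $\mathcal E^{\otimes r}\otimes G^{\otimes r}\otimes\wedge^{k-r}U$ on $C$. We show that $w^{(r)}$ is symmetric in the factors $\mathcal E$, by descending induction from $r=\max(a,2)$ to $r=2$.

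For $r=\max(a,2)$, the components in $G^{\otimes r}$ are polynomials of degree at most $a-1$ in each of $r$ fiber coordinates, and they vanish on the diagonals. So they are constant multiples of the Vandermonde determinant. Thus $w^{(r)}$ is alternating in the factors $G$, hence symmetric in the factors $\mathcal E$.

Let $2\le r<a$. Let $\zeta$ be the difference between $w^{(r)}$ and its image under a transposition of two factors $\mathcal E$. By the statement for $r+1$, $\zeta$ is a section of $\mathcal U^{\otimes r}\otimes\wedge^{k-r}M_{\mathcal U}$. This bundle is semistable of slope $r\mu-(k-r)\mu/(\mu-1)$. The slope is negative because $k>(a-1)\mu\ge r\mu$. So $\zeta=0$. ∎

Fix an origin $o\in C$. The sum map $\rho:C^{(k)}\to C$ is a $\mathbb P^{k-1}$-bundle, and the divisor $o+C^{(k-1)}$ defines a relative $\mathcal O(1)$. For $\alpha\in\operatorname{Pic}^0C$ the Künneth formula gives
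$$\begin{aligned}H^*(\mathcal S(j)\otimes\rho^*\alpha)&=S^kH^*(\mathcal E(jo)\otimes\alpha),\\ H^*(\mathcal T(j)\otimes\rho^*\alpha)&=\wedge^kH^*(G(jo)\otimes\alpha),\end{aligned}\tag{7.3}$$
where the powers are taken in the graded sense. These identities also hold in the family of all $\alpha$, that is, for Fourier transforms. Recall that the Fourier transform of a bundle of rank $r$ and degree $c$ has rank $c$ and degree $-r$.

The Leray spectral sequence gives two facts about a bundle $\mathcal V$ on $C^{(k)}$.

(7.3.1) If $H^i(\mathcal V\otimes\rho^*\alpha)=0$ for general $\alpha$ and $H^{i+1}(\mathcal V\otimes\rho^*\alpha)=0$ for all $\alpha$, then $R^i\rho_*\mathcal V=0$. Indeed, all twists of this sheaf by $\operatorname{Pic}^0C$ are then acyclic.

(7.3.2) If $H^1(\mathcal V\otimes\rho^*\alpha)=0$ for general $\alpha$, then $\mu^-(\rho_*\mathcal V)\ge0$. If it vanishes for all $\alpha$, then $\mu^-(\rho_*\mathcal V)>0$.

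**Lemma 7.4.** *The bundle $\mathcal S$ has an increasing filtration with quotients $\rho^*\mathcal M_j\otimes\mathcal O(-j)$, $j\ge0$. With $h=2j-e$, the bundle $\mathcal M_j$ has rank $2\binom kh$ and degree $\binom{k-1}{h-1}$, and $\mu^-(\mathcal M_j)\ge0$.*

*Proof.* The bundle $\mathcal E(jo)$ has degree $h$. By (7.3), the cohomology of $\mathcal S(j)\otimes\rho^*\alpha$ lies in degree $0$ if $h>0$, and in degree $k$ if $h<0$. If $h=0$, it vanishes for general $\alpha$. It then always lies in degrees $0$ and $1$, because $X\not\cong C\times\mathbb P^1$ implies $h^1(\mathcal E\otimes\alpha)\le1$.

By (7.3.1), $R^i\rho_*\mathcal S(j)=0$ if $j\ge0$ and $i\ge1$, and also if $j<0$ and $i\le k-2$. For $j<0$ the sheaf $R^{k-1}\rho_*\mathcal S(j)$ has no sections, so it is locally free. The same vanishings therefore hold on each fiber of $\rho$.

By Horrocks' criterion, $\mathcal S$ splits on each fiber into line bundles $\mathcal O(-j)$ with $j\ge0$. The multiplicities are determined by the Hilbert polynomial, so they are constant. The relative Harder–Narasimhan filtration thus has the stated form. Each $\mathcal M_j$ is a quotient of $\rho_*\mathcal S(j)$, so $\mu^-(\mathcal M_j)\ge0$ by (7.3.2).

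For a bundle $\mathcal V$ on $C$ write $[\mathcal V]=\operatorname{rk}\mathcal V+\epsilon\deg\mathcal V$, where $\epsilon^2=0$. Taking Fourier transforms in (7.3), and in its analogue for $\mathcal O(j)$, we find for $j\ge0$
$$[\rho_*\mathcal S(j)]=2\tbinom{h+k-1}{k-1}+\epsilon\tbinom{h+k-1}{k},\qquad[\rho_*\mathcal O(j)]=\tbinom{j+k-1}{k-1}+\epsilon\tbinom{j+k-1}{k}.$$
The filtration gives $[\rho_*\mathcal S(j)]=\sum_{i\le j}[\mathcal M_i][\rho_*\mathcal O(j-i)]$. Hence $[\mathcal M_j]$ is the coefficient of $u^h$ in
$$\frac{2(1-u)^{-k}+\epsilon u(1-u)^{-k-1}}{(1-u^2)^{-k}+\epsilon u^2(1-u^2)^{-k-1}}=2(1+u)^k+\epsilon u(1+u)^{k-1}.$$
This gives the stated rank and degree. ∎

**(7.5)** *Proof of Theorem 7.1.* Let $j\ge0$ with $h=2j-e<d$. Then $G(-jo)$ has positive degree $r_h=a(d-h)/2$. By (7.3) and (7.3.1), $\mathcal T(-j)$ has no higher direct images. By (7.3.2) the bundle $\mathcal R_j=\rho_*\mathcal T(-j)$ has $\mu^->0$, and by (7.3)
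$$[\mathcal R_j]=a\tbinom{r_h-1}{k-1}+\epsilon\tbinom{r_h}{k}.$$
For the largest such $j$ we have $r_h\le a<k$, so $\mathcal R_j=0$. Since $\mathcal O(1)$ is effective, $\rho_*\mathcal T(-j)=0$ for all larger $j$ as well.

By Lemma 7.4, $\rho_*(\mathcal S\otimes\mathcal T)$ is therefore filtered with quotients $\mathcal M_j\otimes\mathcal R_j$, for $0\le h<d$. These have $\mu^->0$. So by Lemma 7.2, $\dim W_k$ is the sum of their degrees. These degrees are
$$2\binom kh\binom{r_h}k+a\binom{k-1}{h-1}\binom{r_h-1}{k-1}=\Big(2+\frac{ah}{r_h}\Big)\binom{r_h}k\binom kh=\frac{2d}{d-h}\binom{r_h}k\binom kh .$$
This is the formula of the theorem. ∎

## 8. Open questions and conjectures

**(8.1)** When $-K\cdot L\ge p+3$, Theorem 6.1 leaves at most four line bundles on each surface undecided. They have the form $L=-K+\pi^*(\Sigma+\nu)$, where $\deg\Sigma=p+3$ and $2\nu=0$. The examples of Section 2 have $\nu=0$. The obstruction found in (5.3) suggests the following answer, which we have not proved.

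**Conjecture 8.2.** *Let $L$ be as in (8.1), with all sections of degree at least $p+3$. Then $N_p$ fails if and only if $\nu=0$, or $p\ge1$ and $H^0(-K+\nu)\ne0$.*

**(8.3)** The term of index $h$ in Theorem 7.1 vanishes until $p+2$ reaches $(d+ah)/2$, which is the degree of a section of self-intersection $h$. Is $\dim K_{p,2}$, for $p\le d-4$, always a sum of contributions from the families of sections? Proposition 3.1 applies also when $e>0$ and when $X$ is not minimal, but the proof of Lemma 7.2 does not.

**(8.4)** Does Theorem 6.1 hold in positive characteristic?
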